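\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,braket}
\newcommand{\di}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}

\title{\boldmath Minimal Length and Coherent States in All Duality Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We determine how sharply the zero modes of a closed string on a torus $T^n$ can be localised in all $O(n,n;\mathbb{Z})$ duality frames at once. The double coherent states of Alfonsi and Berman answer this question for a non-compact doubled space and one pair of frames. On the torus we find the exact minimal length for every $n$ and every constant background. It depends on the moduli, and it reaches $\pi\sqrt{\hbar\alpha'}$ only when the background contains a self-dual circle. We also prove a sharp Wehrl-type inequality for the position entropy averaged over frames, classify its minimisers, and show that it is stable uniformly in $n$. The same argument gives the optimal entropic uncertainty relation for the stabiliser bases of $n$ qubits.}

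\begin{document}
\maketitle

\section{Introduction}

When the coordinates of a space fail to commute, coherent states take over the role of points. They are singled out by extremal properties. The most familiar is that they saturate Heisenberg's inequality. A finer one, conjectured by Wehrl and proved by Lieb \cite{Lieb}, is that they minimise the entropy of the phase space distribution. Lieb and Solovej showed that entropy is only one of a large family of functionals which they extremise \cite{LS}.

The zero modes of the closed string provide such a space. A coordinate and its T-dual obey $[\hat x,\hat{\tilde x}]=i\pi\ell_s^2$, with $\ell_s^2=\hbar\alpha'$, as found by Freidel, Leigh and Minic \cite{FLM1,FLM2}. Alfonsi and Berman \cite{AB} obtained this algebra by geometric quantisation, in which a duality frame is a choice of polarisation. They constructed Gaussian double coherent states with $\Delta x\,\Delta\tilde x=\pi\ell_s^2/2$ and interpreted them as giving the shortest distance in any duality frame.

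That construction takes place on $\mathbb{R}^{2n}$ and compares the two frames $x$ and $\tilde x$. T-duality, however, is a symmetry of strings on a torus. There only periodic functions of the coordinates are observable, and for $n\geq2$ there are infinitely many frames. Here we solve the localisation problem in this setting. The optimal states are no longer Gaussian, and the minimal length is no longer a fixed multiple of $\ell_s$.

Our first result is the minimal length itself. Each primitive null vector $k$ of the Narain lattice defines a circle of some radius $R_k$, common to all frames in which $k$ is a pure momentum. Let $D_k$ be the diameter of the support of the position distribution on this circle. We will show that
\begin{equation}\label{main1}
\inf_{\text{states}}\,\sup_k D_k=\pi R_*,\qquad R_*:=\max\big\{\min(R_k,R_l)\;\big|\;\eta(k,l)\text{ odd}\big\}.
\end{equation}
The length $R_*$ is duality invariant and is at most $\ell_s$. It also controls the standard deviation, within a factor $\sqrt2$ for every $n$.

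Our second result characterises the coherent states. Once the centre of the algebra of observables has been measured, the position in a frame is confined to $2^n$ sites. Let $\overline S$ be the entropy of the site, averaged over frames. We will show that
\begin{equation}\label{main2}
\overline S\;\geq\;c_n:=n-\sum_{i=0}^{n-1}\frac1{1+2^i}\quad\text{bits},
\end{equation}
with equality exactly when each value of the centre carries a double coherent state. This is one case of an inequality for every convex function with convex second derivative.

The centre of the doubled torus was identified in \cite{FLM2}, and the states we use are modular states in the sense of \cite{FLM3}. The bound \eqref{main2} turns out to be a statement about stabiliser bases of qubits. Tight relations for two such bases are known \cite{MU,NKG}. For the average over all complex stabiliser bases, the best bound known to us is that of Kueng, Zhu and Gross \cite{KZG}, which falls short of $n$ bits by a constant tending to $0.854$. We obtain the optimal constant, which tends to $0.7645$. This number was known as the value taken by stabiliser states \cite{ST} (see also \cite{PR}); what we add is that no state does better. Nicola \cite{Nic} proved a Wehrl theorem for stabiliser states for a different measurement, a single Weyl--Heisenberg orbit. Two ingredients of our proof have precedents. Convexity in squared expectation values was used by Wehner and Winter \cite{WW}, and a recursion over Pauli measurements was used for Fisher information by Li and Liu \cite{LL}.

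We begin by recalling what we need about stabiliser states. We then describe the doubled torus and its frames, derive \eqref{main1}, and turn to \eqref{main2} and its stability. We close with the limitations of these results and some open questions.

\subsection{Fundamentals of stabiliser states}

This material is standard; see for example \cite{NRS}.

\paragraph{Pauli operators.}
Let $N=2^n$. For $v=(m,w)\in\mathbb{F}_2^n\oplus\mathbb{F}_2^n$ put $Q(v)=m\cdot w$ and $\eta(v,v')=m\cdot w'+w\cdot m'$. The matrices $P_v=\prod_iZ_i^{m_i}X_i^{w_i}$ on $\mathbb{C}^N$ satisfy
\begin{equation}\label{pauli}
P_vP_{v'}=(-1)^{w\cdot m'}P_{v+v'}=(-1)^{\eta(v,v')}P_{v'}P_v,\qquad\tr P_v^\dagger P_{v'}=N\delta_{vv'}.
\end{equation}
We call $v$ \textit{null} if $Q(v)=0$. In that case $P_v$ is a real symmetric involution, and otherwise it is real antisymmetric. The set $\mathcal N_n$ of non-zero null vectors has $(N-1)(N+2)/2$ elements.

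For a positive semidefinite matrix $\rho$ write $u_v=\tr\rho P_v$ and $\lambda=u_0=\tr\rho$. Then
\begin{gather}
\sum_{v\in\mathcal N_n}u_v^2\leq(N-1)\lambda^2,\label{parseval}\\
u_v^2+u_{v'}^2\leq\lambda^2\qquad\text{for null $v,v'$ with }\eta(v,v')=1.\label{anti}
\end{gather}
The first follows from $\sum_v|u_v|^2=N\tr\rho^2$, and is an equality when $\rho$ is real of rank at most one. The second holds because $\cos\vartheta\,P_v+\sin\vartheta\,P_{v'}$ is a Hermitian involution for every $\vartheta$.

\paragraph{Stabiliser bases.}
Let $\mathcal M_n$ be the set of $n$-dimensional subspaces on which $Q$ vanishes. By Witt's theorem, any set of mutually orthogonal null vectors lies in one of them. For $M\in\mathcal M_n$ the operators $P_v$, $v\in M$, have a joint eigenbasis $B_M$, unique up to phases. Its elements are the \textit{real stabiliser states}. For $s\in B_M$ the expectation $\braket{s|P_v|s}$ is $\pm1$ if $v\in M$ and zero otherwise. Expanding the projectors in Pauli operators gives, for $s'\in B_{M'}$,
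\begin{equation}\label{overlap}
|\!\braket{s'|s}\!|^2\in\{0,\,2^{d-n}\},\qquad d=\dim(M\cap M').
\end{equation}

\paragraph{Measuring one Pauli operator.}
Fix $v\in\mathcal N_n$ and extend $e_1=v$ to a basis $e_i,f_i$ of null vectors with $\eta(e_i,f_j)=\delta_{ij}$ and all other pairings zero. Acting with the $P_{f_i}$ on a real joint $+1$ eigenvector of the $P_{e_i}$ produces a real orthonormal basis in which $P_{e_i}=Z_i$ and $P_{f_i}=X_i$. In this basis let $\rho_{v\pm}$ be the two diagonal blocks of $\rho$ with respect to $Z_1$. They are positive semidefinite matrices on $n-1$ qubits, with traces $\lambda_\pm=(\lambda\pm u_v)/2$.

The subspaces $M\ni v$ are in bijection with the $M'\in\mathcal M_{n-1}$, and $B_M$ consists of one copy of $B_{M'}$ in each block. Since every $M$ contains $N-1$ non-zero vectors, a uniformly random $M$ is obtained by drawing $v\in\mathcal N_n$ uniformly and then $M'$ uniformly. In particular $|\mathcal M_n|=\prod_{i=0}^{n-1}(1+2^i)$.

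If $\rho$ projects on $s\in B_M$, its blocks are multiples of real stabiliser projectors. This is clear for $v\in M$. For $v\notin M$ it holds because $(1\pm P_v)\ket s$ is a joint eigenvector for $(M\cap v^\perp)\oplus\langle v\rangle$.

\section{Quantum geometry of the doubled torus}

\subsection{The algebra of periodic observables}

\paragraph{The Narain lattice.}
Let $x^\mu$ and $\tilde x_\mu$ have period $2\pi\ell_s$, and let the metric $g$ and the Kalb--Ramond field $B$ be constant. Charges $k=(m,w)$ form the lattice $\Lambda=\mathbb{Z}^{2n}$. We define $Q$ and $\eta$ on $\Lambda$ by the same formulae as before, and write $\bar k$ for $k$ modulo $2$. The generalised metric gives the norm
\begin{equation}\label{norm}
|k|^2=\mathcal H(k,k)=(m-Bw)^{\mathrm T}g^{-1}(m-Bw)+w^{\mathrm T}g\,w .
\end{equation}
As usual $\eta(k,l)=\mathcal H(k,Il)$, where $I$ is an involution preserving $\mathcal H$.

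\paragraph{Position operators.}
The commutator $[\hat x^\mu,\hat{\tilde x}_\nu]=i\pi\ell_s^2\delta^\mu_\nu$ implies that the periodic observables $U_k=e^{im\cdot\hat x/\ell_s}e^{iw\cdot\hat{\tilde x}/\ell_s}$ obey
\begin{equation}
U_kU_{k'}=\epsilon(k,k')\,U_{k+k'},\qquad\epsilon(k,k')=(-1)^{w\cdot m'} .
\end{equation}
They act on the zero-mode Hilbert space $\mathbf H=\ell^2(\Lambda)$ by $U_k\ket p=\epsilon(k,p)\ket{k+p}$. The operators $U_{2k}$ commute with all the others and generate the centre.

\paragraph{Diagonalising the centre.}
Associate to $\ket p$ the matrix-valued function $a\mapsto e^{ip\cdot a}P_{\bar p}$ on the cell $[0,\pi)^{2n}$. By \eqref{pauli} these functions form an orthonormal basis for the inner product $N^{-1}\pi^{-2n}\int\di^{2n}a\,\tr\Psi^\dagger\Psi'$, and $U_k$ acts as left multiplication by $e^{ik\cdot a}P_{\bar k}$. Hence every pure or mixed state on $\mathbf H$ has expectation values
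\begin{equation}\label{bloch}
\braket{U_k}=\int\nu(\di a)\,e^{ik\cdot a}\,\tr(\rho_aP_{\bar k}),
\end{equation}
where $\nu$ is a probability measure on the cell and $\rho_a$ is an $N\times N$ density matrix. For a pure state, $\nu(\di a)\rho_a$ is proportional to $\Psi\Psi^\dagger\di^{2n}a$.

Conversely, every pair $(\nu,\rho_a)$ with $\nu$ absolutely continuous comes from a vector in $\mathbf H$. We will also admit singular $\nu$, in the way that one admits position eigenstates. All our lower bounds hold for this larger class of states.

\subsection{Duality frames}

\paragraph{Frames and their position spaces.}
A \textit{duality frame} is an image $L$ of the momentum lattice $\{(m,0)\}$ under $O(n,n;\mathbb{Z})$. The $U_k$ with $k\in L$ commute. Their joint spectrum $T_L$ is the physical torus of that frame, and a point of $T_L$ is a list of eigenvalues $\chi(k)$.

The ratio of two points has the form $k\mapsto e^{2\pi ik\cdot y}$, with $y$ defined modulo the dual lattice $L^*$. Their distance is $2\pi\ell_s\operatorname{dist}(y,L^*)$, measured in the norm dual to \eqref{norm} on $L$. In the original frame this is the distance defined by $g$.

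\paragraph{Circles.}
For primitive $k\in L$, the map $\chi\mapsto\chi(k)$ is a Riemannian submersion of $T_L$ onto a circle of radius
\begin{equation}
R_k=\ell_s/|k| .
\end{equation}
The position on this circle is the observable $U_k$, whichever frame we use. Every primitive null $k$ belongs to some frame. Indeed, it lies in a hyperbolic plane whose complement is even unimodular of signature $(n-1,n-1)$, and is therefore the standard lattice \cite{Serre}.

\paragraph{Frames modulo two.}
A frame $L$ reduces to some $\bar L\in\mathcal M_n$, which we call its \textit{class}. Every $M\in\mathcal M_n$ occurs. To see this, use $GL(n,\mathbb{Z})$, which surjects onto $GL(n,\mathbb{F}_2)$, to make the projection of $M$ to the momenta the span of the first $j$ coordinates. Isotropy and a count of dimensions then give
\[
M=\{(e,0;\beta e,f)\mid e\in\mathbb{F}_2^j,\ f\in\mathbb{F}_2^{n-j}\}
\]
with $\beta$ alternating. Lift $\beta$ to an antisymmetric integer matrix. The same formula over $\mathbb{Z}$ is the frame obtained by dualising the last $n-j$ circles and shifting $w\mapsto w+\beta m$.

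The duality group is thus transitive on classes, and the uniform distribution is the only invariant way to average over them.

\paragraph{The position distribution.}
By \eqref{bloch}, the position in the frame $L$ has the distribution
\begin{equation}\label{mu}
\mu_L=\int\nu(\di a)\sum_{s\in B_{\bar L}}\braket{s|\rho_a|s}\,\delta_{\chi_{a,s}},\qquad\chi_{a,s}(k)=e^{ik\cdot a}\braket{s|P_{\bar k}|s}.
\end{equation}
For fixed $a$, the $N$ \textit{sites} $\chi_{a,s}$ are distinct and differ by half-periods. On the circle of $k$ they project to the two antipodal points $\pm e^{ik\cdot a}$, which have probabilities $(1\pm u_{\bar k}(a))/2$.

\paragraph{Change of frame.}
For $G\in O(n,n;\mathbb{Z})$ we have $\epsilon(Gk,Gl)\epsilon(k,l)=(-1)^{b(k,l)}$ with $b$ alternating modulo $2$. Put $\varsigma(k)=(-1)^{\sum_{i<j}b_{ij}k_ik_j}$. The standard lift $\hat G\ket p=\varsigma(p)\ket{Gp}$ then satisfies
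\begin{equation}\label{cov}
\hat G\,U_k\,\hat G^{-1}=\varsigma(k)\,U_{Gk}.
\end{equation}
When $G$ exchanges all momenta and windings, $\varsigma=(-1)^{m\cdot w}$ is the phase in the stringy Fourier transform of \cite{FLM2,AB}.

\subsection{Double coherent states on the torus}\label{sec:coh}

\paragraph{Definition.}
A \textit{double coherent state} of class $M$ is a state in which $U_k$ has a sharp value whenever $\bar k\in M$. Equivalently, $\nu$ is concentrated at one point $a_0$ and $\rho_{a_0}=\ket s\!\bra s$ with $s\in B_M$. By \eqref{cov}, the duality group permutes these states. By \eqref{overlap}, the position in a frame $L$ is uniform on $2^{n-d}$ sites, where $d=\dim(\bar L\cap M)$.

\paragraph{Normalisable states.}
Take $\Psi(a)=\phi(a)\ket s\!\bra s$, where $\phi$ is smooth and supported inside the cell, within distance $\varepsilon$ of $a_0$ in the norm dual to \eqref{norm}. Its coefficients in the basis $\ket p$ decrease rapidly, so it has finite energy. Each site moves by at most $\varepsilon\ell_s$, in every frame and on every circle. The approximation is therefore uniform over all frames.

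\section{Minimal length of the doubled torus}

In this section $k$ and $l$ are primitive null vectors unless stated otherwise. The maximum defining $R_*$ in \eqref{main1} exists, since only finitely many $R_k$ exceed any given length.

\subsection{Uncertainty principle for dual circles}

\paragraph{The uncertainty relation.}
Let $\Delta_k^2$ be the mean squared geodesic distance between the position on the circle of $k$ and a reference point, minimised over the reference point. We will show that every state obeys
\begin{equation}\label{ellipse}
\frac{\Delta_k^2}{R_k^2}+\frac{\Delta_l^2}{R_l^2}\geq\frac{\pi^2}4\qquad\text{whenever }\eta(k,l)\text{ is odd}.
\end{equation}
For fixed $a$, the two possible positions lie at angles $\theta$ and $\pi-\theta$ from the reference point. Now
\begin{equation}
\frac{1+u}2\,\theta^2+\frac{1-u}2\,(\pi-\theta)^2\geq\frac{\pi^2}4(1-u^2),
\end{equation}
with equality at $\theta=\pi(1-u)/2$. It follows that
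\begin{equation}\label{var}
\Delta_k^2\geq\frac{\pi^2R_k^2}{4}\int\nu(\di a)\,\big(1-u_{\bar k}(a)^2\big),
\end{equation}
with equality when $\nu$ is a point mass. Adding the inequalities for $k$ and $l$ and using \eqref{anti} gives \eqref{ellipse}.

Every point of the boundary ellipse is attained, by a point mass with $\rho=(1+\cos\vartheta\,P_{\bar k}+\sin\vartheta\,P_{\bar l})/N$.

\paragraph{Example: the circle.}
For $n=1$ there are just two circles, with radii $R$ and $\tilde R=\ell_s^2/R$. We obtain
\begin{equation}\label{circle}
\inf_{\text{states}}\max(\Delta x,\Delta\tilde x)=\frac\pi2\big(R^{-2}+\tilde R^{-2}\big)^{-1/2}.
\end{equation}
This is largest at the self-dual radius, where it is about $1.11\,\ell_s$. It is thus always below the value $\sqrt{\pi/2}\,\ell_s\approx1.25\,\ell_s$ of the Gaussian state on the plane. The product $\Delta x\,\Delta\tilde x$ can even vanish. The product bound of \cite{AB} concerns the operators $\hat x$ and $\hat{\tilde x}$, which do not act on $\mathbf H$, and on the circle it must be replaced by \eqref{ellipse}.

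\subsection{The shortest distance in all frames}

Let $D_L$ be the diameter of the support of $\mu_L$ in $T_L$. We will now prove that
\begin{gather}
\inf\sup_kD_k=\pi R_*,\label{Dk}\\
\frac{\pi}{2\sqrt2}R_*\leq\inf\sup_k\Delta_k\leq\frac\pi2R_*,\label{rms}\\
\pi R_*\leq\inf\sup_LD_L\leq2\pi nR_*.\label{DL}
\end{gather}
The infima may be taken over all states or over normalisable states of finite energy. By \eqref{circle}, neither constant in \eqref{rms} can be improved.

\paragraph{Lower bounds.}
Choose $k,l$ with odd pairing and $R_k,R_l\geq R_*$. The lower bound in \eqref{rms} follows at once from \eqref{ellipse}.

By \eqref{anti}, one of the two vectors, say $k$, has $u_{\bar k}(a)^2<1$ on a set of positive measure. For almost every $a$ in that set, both $\pm e^{ik\cdot a}$ belong to the support of the distribution on the circle. Hence $D_k=\pi R_k\geq\pi R_*$. If $L$ contains $k$, the projection to the circle does not increase distances, so $D_L\geq D_k$.

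\paragraph{The optimal state.}
By the definition of $R_*$, any two vectors with $R_k,R_l>R_*$ have even pairing. Their reductions therefore lie in a common $M\in\mathcal M_n$. Take a double coherent state of class $M$.

If $\bar k\in M$, then $D_k=\Delta_k=0$. If $\bar k\notin M$, then $R_k\leq R_*$ and the position is uniform on two antipodal points, so $D_k=\pi R_k$ and $\Delta_k=\pi R_k/2$. This proves the upper bounds in \eqref{Dk} and \eqref{rms}. The normalisable states of section \ref{sec:coh} increase all these lengths, and each $D_L$, by at most $2\varepsilon\ell_s$.

\paragraph{Localisation in the whole physical torus.}
The same state satisfies the upper bound in \eqref{DL}. We use a Gaussian estimate of Banaszczyk \cite[Lemma 1.5]{Ban}. Write $\gamma(A)=\sum_{x\in A}e^{-\pi|x|^2}$, let $\mathcal B$ be the ball of radius $\sqrt n$, and put $C=\sqrt{2\pi e}\,e^{-\pi}<1/4$. For any lattice $\Gamma\subset\mathbb{R}^n$ and any $y$,
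\begin{equation}\label{ban}
\gamma(\Gamma\setminus\mathcal B)<C^n\gamma(\Gamma),\qquad\gamma\big((\Gamma+y)\setminus\mathcal B\big)<2C^n\gamma(\Gamma).
\end{equation}

Let two points in the support of $\mu_L$ differ by $y$, and fix $0<b<\ell_s/R_*$. Any non-zero $k\in L$ with $|k|\leq b$ is a multiple of a primitive vector whose radius exceeds $R_*$. Thus $U_k$ is sharp and $k\cdot y\in\mathbb{Z}$. Rescale the norm so that $b$ becomes $\sqrt n$. Poisson summation and the first estimate give
\begin{equation}
\frac{\gamma(L^*+y)}{\gamma(L^*)}=\frac1{\gamma(L)}\sum_{k\in L}e^{-\pi|k|^2}\cos(2\pi k\cdot y)>1-2C^n>2C^n .
\end{equation}
By the second estimate, $L^*+y$ must meet $\mathcal B$. In the original norm this says $\operatorname{dist}(y,L^*)\leq n/b$. Letting $b\to\ell_s/R_*$ gives $D_L\leq2\pi nR_*$.

\subsection{Dependence on the moduli}

\paragraph{The string length as an upper bound.}
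An odd pairing gives $1\leq|\eta(k,l)|\leq|k||l|$, and hence
\begin{equation}
R_*\leq\ell_s .
\end{equation}
Equality forces $|k|=|l|=1$ and $k=\pm Il$. Then $k$ and $l$ span a unimodular hyperbolic plane which is invariant under $I$. This plane splits off orthogonally for both $\eta$ and $\mathcal H$, and $\mathcal H(k,l)=\pm\eta(l,l)=0$. The converse is immediate. So the minimal length equals $\pi\ell_s$ exactly when the background is dual to the product of a self-dual circle and a torus $T^{n-1}$.

\paragraph{Example: the two-torus.}
Let $z$ and $z'$ be the complex structure and K\"ahler moduli, both in the standard fundamental domain \cite{GPR}. We may identify $\Lambda$ with $\mathbb{Z}^2\otimes\mathbb{Z}^2$ and $Q$ with the determinant. The null vectors are the products $b\otimes c$, and
\[
\eta(b\otimes c,b'\otimes c')=\det(b,b')\det(c,c'),\qquad|b\otimes c|^2=\frac{|b_1+b_2z|^2\,|c_1+c_2z'|^2}{\operatorname{Im}z\,\operatorname{Im}z'} .
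\]
For $b\neq0$ we have $|b_1+b_2z|\geq1$, and $|b_1+b_2z|\geq|z|$ if $b_2\neq0$. An odd pair contains a vector with $b_2\neq0$ and a vector with $c_2\neq0$. The pair $(0,1)\otimes(1,0)$, $(1,0)\otimes(0,1)$ is therefore optimal, and
\begin{equation}
R_*=\ell_s\,\frac{\sqrt{\operatorname{Im}z\,\operatorname{Im}z'}}{\max(|z|,|z'|)} .
\end{equation}

\paragraph{The particle limit.}
Let $2\pi r_0$ be the length of the shortest closed geodesic in the original frame. Every odd pair contains a vector with $w\neq0$, whose norm is at least $r_0/\ell_s$ by \eqref{norm}. Hence $R_*\leq\ell_s^2/r_0$. On a torus of fixed size, the minimal length vanishes at least as fast as $\alpha'$, whereas the Gaussian width is of order $\sqrt{\alpha'}$.

\section{Entropic uncertainty over duality frames}

\subsection{An extremal property of stabiliser states}\label{sec:ext}

\paragraph{The inequality.}
Call a function $f$ \textit{admissible} if it is continuous on $[0,\infty)$ with $f(0)=0$, twice differentiable on $(0,\infty)$, and $f''$ is non-negative and convex. Define
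\begin{equation}
W_n(\rho)=\E_{M\in\mathcal M_n}\sum_{s\in B_M}f\big(\!\braket{s|\rho|s}\!\big),
\end{equation}
where $\E$ is the uniform average. Define also
\begin{equation}\label{fn}
f_0=f,\qquad f_n(\lambda)=\frac{f_{n-1}(\lambda)+2^nf_{n-1}(\lambda/2)}{1+2^{n-1}} .
\end{equation}
We will show that, for every admissible $f$ and every positive semidefinite $\rho$,
\begin{equation}\label{wehrl}
W_n(\rho)\leq f_n(\tr\rho).
\end{equation}
Equality holds for multiples of real stabiliser projectors. If $f''$ is strictly convex, it holds for no other $\rho$.

\paragraph{Convexity in the squared expectation.}
Each $f_n$ is a positive combination of dilates of $f$. It is therefore admissible, and $f_n''$ is strictly convex if $f''$ is. For $\lambda>0$ put
\begin{equation}
\varphi(u)=f_{n-1}\Big(\lambda\frac{1+u}2\Big)+f_{n-1}\Big(\lambda\frac{1-u}2\Big),\qquad\Phi(t)=\varphi(\sqrt t).
\end{equation}
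The function $\varphi''$ is even, non-negative and convex on $(-1,1)$, so it is non-decreasing on $[0,1)$. Since $\varphi'(0)=0$,
\begin{equation}\label{Phi}
\Phi'(t)=\frac{\varphi'(\sqrt t)}{2\sqrt t}=\frac12\int_0^1\varphi''(r\sqrt t)\,\di r .
\end{equation}
Thus $\Phi$ is non-decreasing and convex on $[0,1]$. Both properties are strict if $f''$ is strictly convex.

\paragraph{Induction on the dimension.}
For $n=0$ or $\rho=0$ there is nothing to prove. Otherwise, measuring one Pauli operator first gives
\begin{equation}\label{rec}
W_n(\rho)=\E_{v\in\mathcal N_n}\big[W_{n-1}(\rho_{v+})+W_{n-1}(\rho_{v-})\big].
\end{equation}
Put $t_v=u_v^2/\lambda^2$. By \eqref{parseval},
\[
\E_vt_v\leq\frac{N-1}{|\mathcal N_n|}=\frac1{1+2^{n-1}} .
\]
We apply in turn the induction hypothesis, the convexity of $\Phi$, and its monotonicity:
\begin{equation}\label{chain}
W_n(\rho)\leq\E_v\Phi(t_v)\leq\Phi(0)+\big(\Phi(1)-\Phi(0)\big)\E_vt_v\leq\frac{\Phi(1)+2^{n-1}\Phi(0)}{1+2^{n-1}}=f_n(\lambda).
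\end{equation}
This proves \eqref{wehrl}.

\paragraph{Cases of equality.}
For a multiple of a real stabiliser projector, $N-1$ of the $t_v$ equal one and the others vanish. Its blocks are of the same kind, so by induction every step in \eqref{chain} is an equality.

Conversely, let $f''$ be strictly convex. Equality in \eqref{chain} forces every $t_v$ to be $0$ or $1$, with exactly $N-1$ equal to $1$. By \eqref{anti} the corresponding vectors are mutually orthogonal, so they are the non-zero elements of some $M\in\mathcal M_n$. Then $\rho$ is supported on a joint eigenspace for $M$, which is one-dimensional.

\paragraph{Example: powers.}
For $f(x)=x^q$ the recursion gives $f_n(\lambda)=A_n(q)\lambda^q$, where
\begin{equation}\label{Aq}
A_n(q)=\prod_{i=0}^{n-1}\frac{1+2^{i+1-q}}{1+2^i}.
\end{equation}
So $A_n(q)$ is the exact maximum of $\E_M\sum_s\braket{s|\rho|s}^q$ over density matrices when $1<q\leq2$ or $q\geq3$. For $0<q<1$ it is the exact minimum, because $-x^q$ is admissible.

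For $2<q<3$ the function $f''$ is strictly concave, and so is $\Phi$ by \eqref{Phi}. If $\rho$ is real and pure, then \eqref{parseval} is an equality for $\rho$ and for all its successive blocks. The induction now runs in the opposite direction, and every real pure non-stabiliser state strictly exceeds $A_n(q)$. Unlike in \cite{LS}, convexity of $f$ alone is therefore not enough, for any $n\geq1$.

\subsection{The entropy of the position}

\paragraph{The bound for the string.}
The function $f(x)=x\log_2x$ is admissible, with strictly convex second derivative. The recursion \eqref{fn} gives $f_n(\lambda)=\lambda\log_2\lambda-c_n\lambda$, with $c_n$ as in \eqref{main2}. Let $H_M(\rho)$ be the Shannon entropy of the probabilities $\braket{s|\rho|s}$, $s\in B_M$. Then every density matrix satisfies
\begin{equation}\label{HM}
\E_MH_M(\rho)\geq c_n,
\end{equation}
with equality exactly for real stabiliser states.

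The centre can be measured together with the position in any frame. By \eqref{mu}, the entropy of the position conditional on that measurement is
\begin{equation}
S_L=\int\nu(\di a)\,H_{\bar L}(\rho_a).
\end{equation}
It depends only on the class of $L$, and $\overline S$ is its average over the classes. Integrating \eqref{HM} proves \eqref{main2}, with equality if and only if $\rho_a$ is a real stabiliser state for almost every $a$.

Among states with a sharp centre, the minimisers are thus precisely the double coherent states. Their normalisable versions attain the bound as well. Conditioning can only lower entropy, so \eqref{main2} also holds for an observer who ignores the centre and uses any one frame from each class.

The first values are $c_1=1/2$, which is the Maassen--Uffink bound \cite{MU}, and $c_2=7/6$. The difference $n-c_n$ increases to approximately $1.2645$. In any state, therefore, the entropy in an average frame is within $1.27$ bits of the largest possible value $n$.

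\paragraph{Complex stabiliser bases.}
Replace $\mathcal N_n$ by all $N^2-1$ non-zero vectors, $P_v$ by its Hermitian multiple, and $\mathcal M_n$ by the Lagrangian subspaces of $\eta$. The inequalities \eqref{parseval} and \eqref{anti} still hold, and so does the reduction to blocks, now in a complex basis. The only change in \eqref{chain} is that $\E_vt_v\leq1/(1+2^n)$. Hence the average over all stabiliser bases of $n$ qubits obeys
\begin{equation}
\E_MH_M(\rho)\geq n-\sum_{i=1}^n\frac1{1+2^i},
\end{equation}
with equality exactly for stabiliser states. The sum tends to approximately $0.7645$. This is the sharp form of the relation in \cite{KZG}.

\subsection{Stability of the coherent states}

We return to real bases. Let $F(\rho)$ be the largest value of $\braket{s|\rho|s}$ over real stabiliser states. We will show that, for every $n$ and every density matrix,
\begin{equation}\label{stab}
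\E_MH_M(\rho)-c_n\geq10^{-8}\,\big(1-F(\rho)\big).
\end{equation}
For the string it follows that $\overline S-c_n\geq10^{-8}\int\nu(\di a)\,(1-F(\rho_a))$. The constant has not been optimised; its significance is that it does not depend on $n$.

The power of $1-F$ cannot be lowered. A mixture of two orthogonal stabiliser states with weights $1-\varepsilon$ and $\varepsilon\leq1/2$ has $1-F=\varepsilon$, and its excess entropy is at most the binary entropy of $\varepsilon$.

\paragraph{Comparison with moments.}
Call $f_n(1)-W_n(\rho)$ the \textit{deficit} of $f$. It is linear in $f$ and vanishes for linear $f$. Let $\delta_1$ be the deficit of $x\ln x$, which is $\ln2$ times the left side of \eqref{stab}. For $q=4,5$ let $\delta_q$ be the deficit of $N^{q-1}x^q$, and put $K_q=N^{q-1}A_n(q)$. The products telescope:
\begin{equation}\label{K}
K_4=\frac{135N^3}{(N+2)(N+4)(N+8)},\qquad\frac{K_5}{K_4}=\frac{17N}{N+16}.
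\end{equation}
For $\beta>0$ consider
\[
h(\xi)=\frac3{10\beta^3}\,\xi\ln\xi+\beta\xi^5-\xi^4 .
\]
The maximum of $12\xi^3-20\beta\xi^4$ is $2187/(8000\beta^3)$, which is less than $3/(10\beta^3)$. This implies both $h''\geq0$ and $h''''\geq0$. Applying \eqref{wehrl} to $h(Nx)/N$ gives
\begin{equation}\label{compare}
\delta_4\leq\frac3{10\beta^3}\,\delta_1+\beta\,\delta_5 .
\end{equation}
It remains to bound $\delta_5$ from above and $\delta_4$ from below.

\paragraph{The fifth moment.}
Take $f=x^5$, let $s_0\in B_{M_0}$ attain $F$, and put $\sigma=\ket{s_0}\!\bra{s_0}$. By convexity,
\begin{equation}
W_n(\rho)\geq W_n(\sigma)+5\tr Y(\rho-\sigma),\qquad Y=\E_M\sum_{s\in B_M}|\!\braket{s|s_0}\!|^8\ket s\!\bra s .
\end{equation}
Conjugation by $P_v$ with $v\in M_0$ fixes $\sigma$ and permutes the projectors of each basis, so it fixes $Y$. Hence $s_0$ is an eigenvector of $Y$, with eigenvalue $W_n(\sigma)=A_n(5)$. Since $Y$ is positive semidefinite, $\tr Y\rho\geq A_n(5)F$. Thus
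\begin{equation}\label{d5}
\delta_5\leq5K_5(1-F).
\end{equation}

\paragraph{The fourth moment.}
For any positive semidefinite $\rho$, let $\Pi(\rho)=N^{-1}\sum_ru_r^4$. Here and below, $r$ and $r'$ run over all null vectors, including zero. Expanding $\lambda_\pm=(\lambda\pm u_v)/2$ and using \eqref{parseval} gives
\begin{equation}\label{m1}
\sum_{v\in\mathcal N_n}(\lambda_+^4+\lambda_-^4)\leq\frac{(N^2+13N-16)\lambda^4+2N\Pi}{16}.
\end{equation}

Up to sign, the null Pauli expectations of the two blocks are $(u_r\pm u_{r+v})/2$ with $r\perp v$, and each arises from both $r$ and $r+v$. Therefore
\begin{equation}
\Pi(\rho_{v+})+\Pi(\rho_{v-})=\frac1{4N}\sum_{r\perp v}\big(u_r^4+3u_r^2u_{r+v}^2\big).
\end{equation}
We sum this over $v\in\mathcal N_n$. A non-zero $r$ is orthogonal to $N(N+2)/4-1$ such vectors, and $r=0$ is orthogonal to $N^2/4$ more. This evaluates the first term. For the second,
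\begin{equation}
\sum_v\sum_{r\perp v}u_r^2u_{r+v}^2=\sum_{r,r'}\frac{1+(-1)^{\eta(r,r')}}2\,u_r^2u_{r'}^2-N\Pi\leq\frac{N^2}2(\lambda^4+\Pi)-N\Pi .
\end{equation}
We used \eqref{parseval} and the fact that the matrix $(-1)^\eta$ on $\mathbb{F}_2^{2n}$ has operator norm $N$. Altogether,
\begin{equation}\label{m2}
\sum_{v\in\mathcal N_n}\big[\Pi(\rho_{v+})+\Pi(\rho_{v-})\big]\leq\frac{7N\lambda^4+(N^2+8N-16)\Pi}{16}.
\end{equation}

Now put $J=(7\lambda^4+2\Pi)/9$. Combining \eqref{m1} with \eqref{m2} and dividing by $|\mathcal N_n|$ gives
\begin{equation}
\E_v\big[J(\rho_{v+})+J(\rho_{v-})\big]\leq\frac{N+16}{8(N+2)}\,J(\rho)=\frac{A_n(4)}{A_{n-1}(4)}\,J(\rho).
\end{equation}
For $n=0$ we have $J=\lambda^4$. Induction with \eqref{rec} then shows that $W_n\leq A_n(4)J$ for $f=x^4$. For a density matrix this says $\delta_4\geq\frac29K_4(1-\Pi)$.

We relate $\Pi$ to $F$ by an argument familiar from stabiliser testing \cite{GNW}. By \eqref{anti}, the $r$ with $u_r^2>1/2$ lie in a common $M$. The quantity $2u^4-u^2$ never exceeds $u^2$, and it is non-positive for $u^2\leq1/2$. Hence
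\begin{equation}
2\Pi-1\leq\frac1N\sum_r(2u_r^4-u_r^2)\leq\frac1N\sum_{r\in M}u_r^2=\sum_{s\in B_M}\braket{s|\rho|s}^2\leq F,
\end{equation}
and so
\begin{equation}\label{d4}
\delta_4\geq\tfrac19K_4(1-F).
\end{equation}

\paragraph{Combining the estimates.}
Insert \eqref{d5} and \eqref{d4} in \eqref{compare}, with $\beta=K_4/(60K_5)$. By \eqref{K} we have $K_4^4/K_5^3\geq135/17^3$, and therefore
\begin{equation}
\delta_1\geq\frac{10}{3\cdot36\cdot60^3}\,\frac{K_4^4}{K_5^3}\,(1-F)\geq10^{-8}(1-F).
\end{equation}
Since $\ln2<1$, this proves \eqref{stab}.

\section{Discussion}

On a torus, the non-commutativity of the doubled coordinates survives only as a sign. This reduces localisation in infinitely many frames to a problem on $n$ qubits, one for each value of the centre. The reduction gives the exact minimal length $\pi R_*$ and identifies the double coherent states as the minimisers of the frame-averaged entropy.

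Some estimates are not exact. For general $n$, the optimal standard deviation is fixed only within a factor $\sqrt2$, and the optimal diameter in the full physical torus within a factor $2n$. As the circle shows, the states of least standard deviation need not be coherent. Like \cite{AB}, we have also worked with the whole zero-mode Hilbert space, without level matching. Our lower bounds hold for arbitrary density matrices, so they apply to the zero modes of any physical string state after the oscillators are traced out. We have not shown that level-matched states attain them.

Two extensions seem worth pursuing. For the type II string the frames split into IIA and IIB families, and one may ask for the best entropy bound within a single family. Our induction does not settle this, because measuring a Pauli operator can move a coherent state from one family to the other. The second concerns T-folds. If the monodromy fixes a class $M$, then by \eqref{cov} it preserves the set of coherent states of that class, even when it fixes no frame. These states may be a useful starting point for the metaplectic corrections left open in \cite{AB}.

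\begin{thebibliography}{99}
\bibitem{Lieb} E.~H.~Lieb, \textit{Proof of an entropy conjecture of Wehrl}, Commun.\ Math.\ Phys.\ \textbf{62} (1978) 35.
\bibitem{LS} E.~H.~Lieb and J.~P.~Solovej, \textit{Proof of an entropy conjecture for Bloch coherent spin states and its generalizations}, Acta Math.\ \textbf{212} (2014) 379.
\bibitem{FLM1} L.~Freidel, R.~G.~Leigh and D.~Minic, \textit{Intrinsic non-commutativity of closed string theory}, arXiv:1706.03305.
\bibitem{FLM2} L.~Freidel, R.~G.~Leigh and D.~Minic, \textit{On the non-commutativity of closed string zero modes}, arXiv:1707.00312.
\bibitem{AB} L.~Alfonsi and D.~S.~Berman, \textit{Double field theory and geometric quantisation}, arXiv:2101.12155.
\bibitem{FLM3} L.~Freidel, R.~G.~Leigh and D.~Minic, \textit{Quantum spaces are modular}, Phys.\ Rev.\ D \textbf{94} (2016) 104052.
\bibitem{MU} H.~Maassen and J.~B.~M.~Uffink, \textit{Generalized entropic uncertainty relations}, Phys.\ Rev.\ Lett.\ \textbf{60} (1988) 1103.
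\bibitem{NKG} S.~Niekamp, M.~Kleinmann and O.~G\"uhne, \textit{Entropic uncertainty relations and the stabilizer formalism}, arXiv:1103.2316.
\bibitem{KZG} R.~Kueng, H.~Zhu and D.~Gross, \textit{Distinguishing quantum states using Clifford orbits}, arXiv:1609.08595.
\bibitem{ST} P.~Sierant and X.~Turkeshi, \textit{Universal behavior beyond multifractality of wave functions at measurement-induced phase transitions}, Phys.\ Rev.\ Lett.\ \textbf{128} (2022) 130605.
\bibitem{PR} B.~Poonen and E.~Rains, \textit{Random maximal isotropic subspaces and Selmer groups}, J.\ Amer.\ Math.\ Soc.\ \textbf{25} (2012) 245.
\bibitem{Nic} F.~Nicola, \textit{The wave function of stabilizer states and the Wehrl conjecture}, J.\ Math.\ Pures Appl.\ \textbf{205} (2026) 103778.
\bibitem{WW} S.~Wehner and A.~Winter, \textit{Higher entropic uncertainty relations for anti-commuting observables}, J.\ Math.\ Phys.\ \textbf{49} (2008) 062105.
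\bibitem{LL} W.~Li and J.~Liu, \textit{The exact information cost of randomized measurements in quantum metrology}, arXiv:2611.00599.
\bibitem{NRS} G.~Nebe, E.~M.~Rains and N.~J.~A.~Sloane, \textit{The invariants of the Clifford groups}, Des.\ Codes Cryptogr.\ \textbf{24} (2001) 99.
\bibitem{Serre} J.-P.~Serre, \textit{A Course in Arithmetic}, Springer (1973), chapter V.
\bibitem{Ban} W.~Banaszczyk, \textit{New bounds in some transference theorems in the geometry of numbers}, Math.\ Ann.\ \textbf{296} (1993) 625.
\bibitem{GPR} A.~Giveon, M.~Porrati and E.~Rabinovici, \textit{Target space duality in string theory}, Phys.\ Rept.\ \textbf{244} (1994) 77.
\bibitem{GNW} D.~Gross, S.~Nezami and M.~Walter, \textit{Schur--Weyl duality for the Clifford group with applications: property testing, a robust Hudson theorem, and de Finetti representations}, Commun.\ Math.\ Phys.\ \textbf{385} (2021) 1325.
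\end{thebibliography}
\end{document}
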